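# Stability of multiquarks bound by minimal strings

Claude

*Autonomous unpublished manuscript*

*Tetraquarks at any mass ratio, and large systems of any composition*

**Abstract.** The evidence for stable multiquarks in the flip-flop and Steiner-tree model is first recalled. It is then proved that $(QQ\bar q\bar q)$ lies below its threshold for every mass ratio, for a class of quarkonium potentials that includes the linear and Coulomb-plus-linear ones. For linear strings and masses in a fixed range, it is also proved that every colour-neutral system with sufficiently many distinguishable constituents is stable.

## 1 Introduction

Whether confinement alone can bind more than three quarks is an old question. With pairwise colour forces, binding requires special mass configurations. Richard [1] reviewed a model in which the potential is instead the length of the shortest string network that neutralises the colour, and reported stable tetraquarks and pentaquarks.

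Most of the evidence is numerical. To our knowledge, the only analytic proof concerns $(QQ\bar q\bar q)$ with a purely linear potential and a mass ratio $M/m>6402$ [2], and stability has not been established beyond six constituents.

We remove the condition on the mass ratio and allow for short-range central forces. We also show that the model does not saturate: for a finite set of quark masses, only finitely many colour-neutral systems are unstable.

Earlier work is recalled in Sec. 2, and the model is specified in Sec. 3. Section 4 treats the exchange of strings between two hadrons, and Sec. 5 their reconnection in large systems. The results are collected in Sec. 6 and discussed in Sec. 7.

## 2 Earlier studies

### 2.1 Numerical estimates

The flip-flop interaction was introduced by Lenz et al. [3], who studied the equal-mass four-body problem with quadratic confinement. For linear strings, Carlson and Pandharipande found no exotics [4]. Vijande, Valcarce and Richard then obtained an energy $4.639$ against a threshold $4.676$ for unit masses, and deeper binding for unequal ones [5]. Pentaquarks [6] and hexaquarks [7] followed. The question of saturation is raised in [5], and binding of $(q^k\bar q^k)$ for $k>3$ is anticipated without proof in [7].

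### 2.2 Analytic arguments

Ay, Richard and Rubinstein [2] bounded the tetraquark potential by a separable one. This is too crude for equal masses, where the binding found in [5] is below one per cent. We shall therefore use the exact meson wave function, so that the threshold cancels identically. As in the physics of few-charge systems [8], the effect of unequal masses is carried by a kinetic term that is odd under a symmetry of the trial function.

### 2.3 Colour and statistics

The model is adiabatic, and it treats quarks as distinguishable even when their masses coincide. Restoring colour as an operator, with antisymmetrisation, removes much of the binding [9]. Recent work on other quark dynamics is reviewed in [10]. All the statements below refer to the adiabatic model.

## 3 The string potential

We set $\hbar$ and the string tension to 1. The Hamiltonian is $H=\sum_i \mathbf p_i^2/2m_i+V$, with the centre of mass removed, and $E$ is the bottom of its spectrum.

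Give quarks the charge $+1$ and antiquarks the charge $-1$, modulo 3. A system is *neutral* if its total charge vanishes. A *network* is a finite set of oriented segments carrying fluxes modulo 3, such that the flux leaving any point equals the charge located there. Its length counts the segments with non-zero flux, and $V$ is the minimal length.

A closed loop can be opened, without increasing the length, by adding a circulating flux. The minimum is therefore reached on a union of Steiner trees, and one recovers the flip-flop and connected diagrams of [1]. Fluxes can be superposed, and length is subadditive under superposition.

Each component of a network is neutral, so each constituent is joined to another one. Let $\rho_i$ be the distance from constituent $i$ to its nearest neighbour. The open balls of radii $\rho_i/2$ about the constituents are disjoint, so

$$V\ge \tfrac12\sum_i\rho_i .\tag{1}$$

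As usual, a system is called *stable* if $E(A\cup B)<E(A)+E(B)$ for every splitting into two neutral parts.

For two quarks $1,2$ of mass $M$ and two antiquarks $3,4$ of mass $m$, we allow a more general interaction. We only assume

$$V\le\min(V_{\rm I},V_{\rm II}),\qquad V_{\rm I}=v(r_{13})+v(r_{24}),\qquad V_{\rm II}=v(r_{14})+v(r_{23}),\tag{2}$$

where the quarkonium potential $v\in C^2(0,\infty)$ tends to $+\infty$ at large distance and obeys

$$v'>0,\qquad (r^2v')'\ge0,\qquad (v'/r)'\le0 .\tag{3}$$

These conditions are familiar from the study of level ordering [11]. They hold for $-\alpha/r+\beta r$ with $\alpha\ge0$ and $\beta>0$, for $\ln r$, and for $r^p$ with $0<p\le2$. Any connected diagram may be included in the minimum.

## 4 String exchange between two hadrons

### 4.1 The meson wave function

Let $\phi(r)>0$ be the ground state of $\mathbf p^2/2\mu+v$, with $\mu=Mm/(M+m)$, and let $E_2$ be its energy. Put $k=-\phi'/\phi$. We need

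$$k>0,\qquad k'\ge0,\qquad (k/r)'\le0 .\tag{4}$$

Such properties go back to Baumgartner, Grosse and Martin [11]; see also [12]. We give a proof for completeness.

With $W=2\mu(v-E_2)$, the radial equation reads

$$(r^2\phi')'=r^2W\phi,\qquad\text{or}\qquad k'=k^2-2k/r-W .$$

By (3), $W=O(1/r)$ near the origin, so $k$ is bounded there. Since $W$ changes sign once, $r^2\phi'$ first decreases from 0 and then increases. It cannot return to 0, for $\phi$ would then grow. Hence $k>0$, and $r^2\phi'$ is bounded.

The function $X=r^2k'$ vanishes at the origin and satisfies

$$X'=2k(X+1)-r^2W',\qquad X''=2kX'+2X(X+1)/r^2-(r^2W')' .$$

At a negative local minimum, the first equation would give $X>-1$, and the second $X''<0$. So there is no such minimum, and if $X$ became negative it would remain so. Then $k$ would be bounded, and the radial equation would give $k'\to-\infty$, contradicting $k>0$. Hence $k'\ge0$.

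Finally, $Y=r^4\phi^2(k/r)'$ vanishes at the origin and satisfies

$$Y'=r^4\phi^2\left[2(k/r)^2-W'/r\right].$$

If $Y$ were positive somewhere, there would be a point where $Y>0$ and $Y'>0$. The bracket increases as long as $Y>0$, so $Y$ would keep increasing. But at large $r$,

$$Y=r^3\phi'^2+3r^2\phi\phi'-r^3W\phi^2\le r^3\phi'^2\to0 .$$

This proves (4).

### 4.2 The trial function

Introduce the vectors $\mathbf x,\mathbf y,\mathbf z$ by

$$\mathbf r_1-\mathbf r_3=\mathbf z+\mathbf x,\quad \mathbf r_2-\mathbf r_4=\mathbf z-\mathbf x,\quad \mathbf r_1-\mathbf r_4=\mathbf z+\mathbf y,\quad \mathbf r_2-\mathbf r_3=\mathbf z-\mathbf y .$$

The kinetic energy is

$$\frac{\mathbf p_x^2+\mathbf p_y^2+\mathbf p_z^2}{4\mu}+\frac12\Big(\frac1M-\frac1m\Big)\mathbf p_x\!\cdot\mathbf p_y .$$

Our trial function will be even in $\mathbf x$, so the last term has zero expectation value. Define

$$\psi(\mathbf x,\mathbf z)=\phi(|\mathbf z+\mathbf x|)\,\phi(|\mathbf z-\mathbf x|),\qquad \psi_{\rm I}=\psi(\mathbf x,\mathbf z),\qquad\psi_{\rm II}=\psi(\mathbf y,\mathbf z).$$

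In $\mathbb R^9$ one has $\Delta\psi_{\rm I}=4\mu(V_{\rm I}-2E_2)\psi_{\rm I}$, and likewise for $\psi_{\rm II}$. We take

$$\Psi=\Phi f,\qquad \Phi=\max(\psi_{\rm I},\psi_{\rm II}),$$

where $f(|\mathbf x|,|\mathbf y|)$ is Lipschitz with compact support.

By Kato's inequality [13] and (2), $\Delta\Phi-4\mu(V-2E_2)\Phi$ is a non-negative measure. On the regular part of the surface $\psi_{\rm I}=\psi_{\rm II}$, its surface density is the jump $|\nabla(\psi_{\rm I}-\psi_{\rm II})|$ of the normal derivative. An integration by parts gives

$$4\mu\langle\Psi|H-2E_2|\Psi\rangle\le\int\Phi^2|\nabla f|^2-\int f^2\,\Phi\;\delta(\psi_{\rm I}-\psi_{\rm II})\,|\nabla(\psi_{\rm I}-\psi_{\rm II})|^2 .\tag{5}$$

A cut-off in $\mathbf z$, used in this step, is removed at no cost since $\Psi$ is square integrable. The potential no longer appears on the right-hand side.

For $0<\tau<\psi(0,\mathbf z)$, let $K=\{\mathbf x:\psi(\mathbf x,\mathbf z)>\tau\}$. In the first term of (5), write $\Phi^2=\int_0^\Phi2\tau\,d\tau$. In the second, use

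$$|\nabla(\psi_{\rm I}-\psi_{\rm II})|^2\ge2\,|\nabla_x\psi_{\rm I}|\,|\nabla_y\psi_{\rm II}|$$

and the co-area formula in $\mathbf x$ and in $\mathbf y$. The result is

$$4\mu\langle\Psi|H-2E_2|\Psi\rangle\le\int d^3z\int_0^{\psi(0,\mathbf z)}2\tau\,d\tau\,\big[\mathcal L(K)-\mathcal G(K)\big],\tag{6}$$

with a loss and a gain

$$\mathcal L(K)=\int_{\mathbf x\in K\ \text{or}\ \mathbf y\in K}|\nabla f|^2\,d^3x\,d^3y,\qquad \mathcal G(K)=\int_{\partial K}\!\int_{\partial K}f^2\,dS_x\,dS_y .$$

The shape of $K$ follows from (4). As $-\ln\phi$ is increasing and convex, $\ln\psi$ is concave in $\mathbf x$. Thus $K$ is a bounded convex body with a regular boundary. It is invariant under rotations about $\mathbf z$ and under $\mathbf x\to-\mathbf x$.

Write its boundary as $|\mathbf x|=r(c)$, where $c=|\cos\theta|$ and $\theta$ is the angle with $\mathbf z$, and put $s=\sqrt{1-c^2}$. By convexity and symmetry, the distance $rs$ to the axis does not increase with $c$. Moreover, $\ln\phi$ is a convex function of the squared distance, and $|\mathbf z\pm\mathbf x|^2=z^2+x^2\pm2zx\cos\theta$. So $\psi$ does not decrease with $c$ at fixed $|\mathbf x|$. In summary,

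$$r(c)\ \text{is non-decreasing},\qquad s\,r(c)\ \text{is non-increasing}.\tag{7}$$

### 4.3 A geometric inequality

We now show that, for every body obeying (7),

$$\mathcal G(K)>\mathcal L(K)\qquad\text{when}\qquad f=\max(|\mathbf x|,|\mathbf y|)^{-4/5}.\tag{8}$$

Both sides are divided by $(4\pi)^2$ in what follows. Put

$$\sigma=1-c,\qquad t=s\,r'/r\ge0,\qquad J=\sqrt{1+t^2},\qquad a(c)=\frac1{r(c)^2}\int_0^c r^2J\,dc' .$$

Here $4\pi r^2a$ is the area of the zone $|\cos\theta|\le c$ of $\partial K$. This zone has height $2rc$ and stays at least $rs$ away from the axis, so $a\ge cs$. Since $r$ is monotonic,

$$\mathcal G=2\int_0^1r^{12/5}\,aJ\,dc .$$

For $\mathcal L$, restrict to $|\mathbf x|<|\mathbf y|$ and double the result. There $|\nabla f|^2=\frac{16}{25}|\mathbf y|^{-18/5}$. The region $\mathbf x\in K$ contributes

$$\frac{32}{25}\cdot\frac53\int_K|\mathbf x|^{-3/5}\,\frac{d^3x}{4\pi}=\frac89\int_0^1r^{12/5}\,dc .$$

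In the remaining region, $\mathbf y\in K$ and $\mathbf x\notin K$. A fraction $\sigma$ of the sphere $|\mathbf y|=r(c)$ lies in $K$. By (7), $\mathbf x$ lies inside this sphere and outside the coaxial cylinder of radius $rs$, in a volume $\frac{4\pi}3(rc)^3$. Therefore

$$\mathcal L\le\int_0^1r^{12/5}\Big[\frac89+\frac{32}{75}\,\sigma c^3\,\frac ts\Big]dc .$$

For a ball, one finds $\mathcal L/\mathcal G=8/9$.

In general, we add to the integrand of $\mathcal G-\mathcal L$ the derivative of $r^{12/5}(2\sigma a-w)$, where

$$w=\frac89\,\sigma-\sigma^2+\frac{\sigma^3}{90}+\frac{s^3(3+2c^2)}{30}.$$

There is no boundary term, because $a(0)=w(0)=0$ and $\sigma=w=0$ at $c=1$. This gives $\mathcal G-\mathcal L\ge\int_0^1 r^{12/5}I\,dc$, with

$$I=2(a+\sigma)(J-1)+\frac{\sigma^2}{30}+\frac{cs(1+2c^2)}6-\frac ts\Big[\frac{12}5w+\frac{32}{75}\sigma c^3-\frac45\sigma a\Big].$$

Define

$$e=\frac{1+3c+c^2+10c^3}{30},\qquad h=\frac2{25}+\frac65\,c .$$

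We have $a+\sigma\ge cs+\sigma s=s$, and the next two terms of $I$ add up to at least $se$. The square bracket is at most its value $B$ at $a=cs$. Expanding, one finds

$$s^2h-B=\frac{\sigma^2}{75}\Big[\sigma(24-32c)-6s(3-4c-2c^2)\Big].$$

Regard the last bracket as an affine function of $s$, which lies between $\sigma$ and 1. At these two ends it equals $\sigma(6-8c+12c^2)$ and $6-32c+44c^2$. Both quadratics have negative discriminant, so $B\le s^2h$. Since $2J-th\ge\sqrt{4-h^2}$,

$$I\ge s\,[\,2(J-1)+e-th\,]\ge s\,\big[\sqrt{4-h^2}-(2-e)\big].$$

It remains to check that $e(4-e)>h^2$. From $30e\le1+14c$,

$$\begin{aligned}900\,[e(4-e)-h^2]&\ge30e\,(119-14c)-900h^2\\&=\tfrac15(10c-7)^2(11+49c-7c^2)+\tfrac{136}{25}-2c+\tfrac85c^2 ,\end{aligned}$$

which is positive on $[0,1]$. Thus $I>0$ for $c<1$, and (8) is proved.

The function $f$ of (8) must still be truncated. Its total loss is finite, since

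$$\int\Phi^2|\nabla f|^2\le\text{const}\int\psi^2\,|\mathbf x|^{-3/5}\,d^3x\,d^3z<\infty$$

by Hardy's inequality. The functions $f_L=(\min(f,L)-1/L)_+$ are admissible in (6). They satisfy $|\nabla f_L|\le|\nabla f|$ and increase to $f$ as $L\to\infty$. By (8) and monotone convergence of the gain, the right-hand side of (6) is negative for large $L$. Hence

$$E(QQ\bar q\bar q)<2E_2 .\tag{9}$$

### 4.4 Quadratic strings

Suppose now that mesons and baryons are bound by flavour-independent harmonic forces, and that $V$ is at most the minimum over all groupings into such hadrons. Take two hadrons which contain respectively the quarks 1 and 2, with $m_1=m_2$. The other masses are arbitrary, and two antiquarks would serve equally well.

Choose a further constituent $i$ in the first hadron and $j$ in the second. Put $\mathbf x'=\mathbf r_1-\mathbf r_i$ and $\mathbf y'=\mathbf r_2-\mathbf r_i$. Let $Z$ consist of $\mathbf r_1+\mathbf r_2-\mathbf r_i-\mathbf r_j$ and of the internal coordinates of the two hadrons deprived of 1 and 2.

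The exchange $1\leftrightarrow2$ swaps $\mathbf x'$ and $\mathbf y'$ and leaves $Z$ fixed. The product of the two ground states is a Gaussian in $(\mathbf x',Z)$. After completing the square, with the same shift of $\mathbf x'$ and $\mathbf y'$,

$$\psi_{\rm I}=e^{-\alpha \mathbf x^2}\chi(Z),\qquad\psi_{\rm II}=e^{-\alpha \mathbf y^2}\chi(Z).$$

Inequality (5) holds with the squared gradients replaced by the kinetic quadratic form. The $Z$-derivatives of $f$ vanish, as do those of $\psi_{\rm I}-\psi_{\rm II}$ on the surface $\psi_{\rm I}=\psi_{\rm II}$. The $\nabla_x\!\cdot\!\nabla_y$ terms are proportional to $\mathbf x\cdot\mathbf y$ and integrate to zero. The coefficients of $|\nabla_x|^2$ and $|\nabla_y|^2$ are equal by symmetry.

We thus recover (6), up to a positive factor, with every $K$ a ball. So $E$ lies strictly below the sum of the two hadron energies.

## 5 String reconnection in large systems

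We return to linear strings, with all masses in a fixed interval $[m,M]$. The letters $\gamma$ and $C$ denote positive constants that depend only on $m$ and $M$, and may change from line to line.

### 5.1 The energy scale

Put the $n$ constituents of a neutral system in a cube of side $L$, divided into $j^3$ cells with $j=\lceil n^{1/3}\rceil$. As in the classical construction of short paths [14], order the cells so that consecutive ones are adjacent. This gives a polygonal line through all the constituents, of length at most $(\sqrt3\,n+j^3)L/j$.

Assign to each link the total charge that precedes it. The line becomes a network, so $V\le CLn^{2/3}$. A product of Dirichlet ground states of the cube, with $L=n^{1/9}$, then gives

$$E\le Cn^{7/9}.\tag{10}$$

The relevant size and spacing are

$$\ell=n^{1/9},\qquad\xi=n^{-2/9},\qquad n\xi^3=\ell^3 .$$

### 5.2 Distribution of the constituents

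Let $\Psi$ be any real normalised internal wave function of energy at most $E+1$. In this subsection it is multiplied by a wide centre-of-mass packet, which does not affect the translation-invariant probabilities below. By (1) and (10),

$$\ell^2\sum_i\|\nabla_i\Psi\|^2\le Cn,\qquad\sum_i\langle\rho_i\rangle\le Cn\xi .\tag{11}$$

For $b>0$ and $0<\eta\le1$, let $\mathcal D$ be the event that no ball of radius $(b+1)\ell$ contains more than $\eta n$ constituents. Fix all positions except $\mathbf r_i$, and tile space with cubes $\Omega$ of side $\ell$.

If $\mathcal D$ can occur, at most $\eta n$ of the fixed constituents are within $b\xi$ of a given cube. The subset $U\subset\Omega$ on which $\rho_i<b\xi$ then has volume at most $\frac{4\pi}3\eta b^3\ell^3$. The Hölder and Sobolev inequalities give

$$\int_U\Psi^2\,d^3r_i\le C\,|U|^{2/3}\int_\Omega\big(|\nabla_i\Psi|^2+\ell^{-2}\Psi^2\big)\,d^3r_i .$$

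Summing over cubes, integrating over the other positions and using (11), we obtain

$$\frac1n\sum_i{\rm Prob}(\mathcal D\ \text{and}\ \rho_i<b\xi)\le C\eta^{2/3}b^2 .\tag{12}$$

By (11) and Markov's inequality, the average over $i$ of ${\rm Prob}(\rho_i\ge b\xi)$ is at most $C/b$. Thus

$${\rm Prob}(\mathcal D)\le C/b+C\eta^{2/3}b^2 .$$

We fix $b$ large and then $\eta$ small, independently of $n$, so that this is at most $1/4$.

Call constituent $i$ *isolated* if $\rho_i\ge\epsilon\xi$. Apply (12) with $(b,\eta)$ replaced by $(\epsilon,1)$, for which $\mathcal D$ is certain. The mean number of non-isolated constituents is then at most $C\epsilon^2n$. We fix $\epsilon<1$ so that this is at most $\eta n/8$. With probability at least $3/4$, fewer than $\eta n/2$ constituents are non-isolated.

Hence, with probability at least $1/2$, some ball of radius $(b+1)\ell$ contains more than $\eta n/2$ isolated constituents. Together with (1), this gives

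$$E\ge\gamma n^{7/9}.\tag{13}$$

Averaging over the labels, we can also *tag* one constituent with the following property. With probability at least $\eta/4$, more than $\eta n/2$ isolated constituents lie within $2(b+1)\ell$ of the tagged one. Such configurations will be called *dense*.

### 5.3 Reconnecting two networks

Consider two neutral systems $A$ and $B$, with $n_A\ge n_B$, and put $d=\epsilon\xi_A/4$. Fix a dense configuration and a minimal network for each.

A *bridge* is a simple path in a network whose ends are a distance $d$ apart. Adding a unit flux along it cancels the segments of opposite flux, and leaves the length of the others unchanged. One of the two directions therefore saves a length of at least $d/2$. We label the ends $P,Q$ so that this direction runs from $P$ to $Q$.

Take an isolated constituent of $B$ within $2(b+1)\ell_B$ of the tag. The network contains a simple path from it to another constituent, at least $\epsilon\xi_B$ away. On this path, mark a point at each distance $4dq$ from the start, for the integers $0\le q\le(\xi_B/\xi_A-1)/2$. There are at least $\xi_B/3\xi_A$ such integers.

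All the marked points lie within $\epsilon\xi_B/2-2d$ of their own constituent, so any two of them are at least $4d$ apart. From each, follow the path until it first reaches distance $d$. This gives at least $\gamma n_B\xi_B/\xi_A$ bridges in $B$. The same construction, with $q=0$ only, gives at least $\gamma n_A$ bridges in $A$. In each system, the bridges are at least $2d$ apart and lie within $C\ell_A$ of the tag.

Now superpose the two configurations. Say that a bridge $PQ$ of $A$ *matches* a bridge $P'Q'$ of $B$ if

$$|Q-P'|\le d/4,\qquad|Q'-P|\le d/4 .$$

Each bridge has at most one partner. For each matched pair, add a unit flux around the loop $P\to Q\to P'\to Q'\to P$, which follows the two bridges and joins them by straight links. The sources are unchanged. The bridges save a length of at least $d$, and the links cost at most $d/2$. Therefore

$$V(A\cup B)\le V(A)+V(B)-\frac d2\times(\text{number of matched pairs}).\tag{14}$$

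Let $\mathbf R$ be the vector between the two tags, and take the trial function

$$\Psi_A\,\Psi_B\,g(\mathbf R).$$

Here $\Psi_A$ and $\Psi_B$ are internal states with energies arbitrarily close to $E(A)$ and $E(B)$, and $g$ is a normalised Gaussian of width $\ell_A$. The kinetic cross terms vanish because $\int g\nabla g=0$, so $g$ costs at most $C\ell_A^{-2}$. We average the energy over all rotations of $\Psi_B$, which leave its own energy unchanged.

Consider a given pair of bridges. With probability $1/256$, the rotation brings $Q'-P'$ within $d/8$ of $P-Q$. The bridges then match whenever $|Q-P'|\le d/8$. This condition defines a ball of values of $\mathbf R$ on which $g^2\ge\gamma\ell_A^{-3}$. The pair therefore matches with probability at least $\gamma d^3/\ell_A^3\ge\gamma/n_A$.

Both configurations are dense with probability at least $\eta^2/16$, and otherwise $V(A\cup B)\le V(A)+V(B)$ still holds. The mean saving in (14) is thus at least

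$$\gamma\,d\times n_A\times\frac{n_B\xi_B}{\xi_A}\times\frac1{n_A}\ \ge\ \gamma\,n_B^{7/9}.$$

Some rotation does at least as well as the average, and we conclude that

$$E(A\cup B)\le E(A)+E(B)-\gamma\,n_B^{7/9}+C\,n_A^{-2/9}.\tag{15}$$

## 6 Results

For tetraquarks, (9) gives the following.

**Theorem 1.** *For every interaction obeying (2) and (3), and for all masses $M,m>0$, the energy of $(QQ\bar q\bar q)$ is strictly below the two-meson threshold.*

For linear strings, this replaces the condition $M/m>6402$ of [2] by no condition at all, and proves what the calculations of [5] indicated. It also covers a Coulomb term of any strength in the quarkonium potential, an effect left aside in [1,2,5]. The connected Steiner tree is not needed.

For large systems, any splitting of $N$ constituents has $n_A\ge N/2$. The last term of (15) is therefore less than half of the preceding one once $N$ is large. Together with (10) and (13), this gives the second result.

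**Theorem 2.** *Consider linear strings, with masses in $[m,M]$. There are positive constants $\gamma,C,N_0$, depending only on $m$ and $M$, with the following properties.*

1. *Every neutral system of $N$ constituents satisfies $\gamma N^{7/9}\le E\le CN^{7/9}$.*
2. *If $N\ge N_0$, the system is stable, whatever its composition. Any splitting into neutral parts obeys*
$$E(A)+E(B)-E(A\cup B)\ge\gamma\,\min(n_A,n_B)^{7/9}.$$

This includes $(q^k\bar q^k)$, as anticipated in [7]. It also includes $(Q^k\bar q^k)$, multibaryons, and hidden-flavour systems such as $(Q^k\bar Q^kq^k\bar q^k)$, for all large $k$. In the last family, the first member is found numerically to lose its binding near $M/m=1.2$ [5].

Finally, Sec. 4.4 applies whenever each threshold consists of two hadrons containing quarks, or antiquarks, of a common mass.

**Theorem 3.** *With quadratic strings, $(Q_1Q_2\bar q\bar q)$, $(\bar Qqqqq)$ and $(Qqqqqq)$ are stable for all values of the masses.*

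Some questions remain open. Theorem 1 gives no estimate of the binding energy. The number $N_0$ has not been evaluated, and the proof would make it very large. For linear strings, the stability of pentaquarks and hexaquarks still rests on the numerical work of [6,7].

## 7 Conclusions

The binding of $(QQ\bar q\bar q)$ in the flip-flop model does not depend on heavy quarks, nor on the linear shape of the potential. It follows from the degeneracy of the two thresholds, together with a geometric inequality for the level sets of the two-meson wave function.

In large systems, the reconnection of strings overcomes any difference between thresholds, and the energy per constituent falls as $N^{-2/9}$. Minimal strings alone therefore do not saturate. The scarcity of stable multiquarks must come from what the model omits, such as the Pauli principle and the non-adiabatic dynamics of colour.
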